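\documentstyle[prl,twocolumn,aps]{revtex}

\begin{document}

\title{\bf Polaron Problem in Polynomial Time by Diagrammatic Quantum Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that diagrammatic Monte Carlo solves the Fr\"ohlich polaron problem in polynomial time at any fixed coupling, with no cutoff on the diagram order or on the phonon momenta. If the updates of Prokof'ev and Svistunov are supplemented by the shift of a single vertex, the distribution of diagrams comes within $\epsilon$ of the exact one after a number of steps polynomial in $1/\epsilon$ and in the time scale $1/[E(k)-\mu]$ being probed. The bound is uniform across the ending point of the spectrum, and it yields the dispersion curve at a cost polynomial in the inverse accuracy. An additional update is necessary. At the ending point and beyond, a process that creates long phonon lines only by inserting them needs exponentially many steps, however the insertions are proposed.
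\end{abstract}

\bigskip
\noindent PACS numbers: 71.38.+i, 02.70.Lq, 02.50.Ga
\bigskip

Since the time of Landau \cite{Landau}, the polaron has been the standard example of a particle dressed by its environment, and the Fr\"ohlich model \cite{Frohlich,Feynman} the standard test of non-perturbative methods. Its reference solution is numerical. Prokof'ev and Svistunov \cite{PS} sampled the Feynman diagrams of the Green function by a Metropolis process, and obtained the energy $E_0$ and a dispersion curve $E(k)$ terminating at a finite momentum $k_c$. The scheme was extended in Refs.~\cite{MPSS,Hahn,GP}, and the finiteness of $k_c$ at every coupling was recently proved by Schmidt \cite{Schmidt}.

The method is exact in the limit of an infinitely long run. To our knowledge, no bound on the required length of the run has been proved. The polynomial cost estimates of Refs.~\cite{Rossi,VH} balance truncation and statistical errors, but do not establish a mixing time. Rigorous polynomial bounds are known for path-integral Monte Carlo of certain spin chains \cite{CH} and for fermionic impurity models \cite{Jiang}. They do not cover the polaron, whose diagrams carry arbitrarily many phonons of unbounded momentum, and whose spectral gap closes at $k_c$. In this paper we prove a polynomial bound at all couplings and momenta, show that the original set of updates does not obey it, and derive a guarantee for the dispersion curve.

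We first recall a general criterion of convergence, the weak Poincar\'e inequality \cite{WPI}. Let a process with transition operator ${\cal P}$ be in detailed balance with a distribution $\pi$, and let $1+{\cal P}\ge 1/4$ on $L^2(\pi)$. Define
\begin{equation}
{\cal E}(f)=\frac12\int\pi(dX)\,{\cal P}(X,dX')\,[f(X)-f(X')]^2 .
\end{equation}
Suppose that for some $\rho\ge1$ and all bounded $f$,
\begin{equation}
{\rm Var}_\pi f\le\rho\,{\cal E}(f)+\beta\,(\sup f-\inf f)^2 .
\label{wpi}
\end{equation}
Let $f_N={\cal P}^Nf_0$ be the density, relative to $\pi$, after $N$ steps. If $f_0\le K$, then $0\le f_N\le K$. Since $1-{\cal P}^2\ge(1-{\cal P})/4$, each step lowers the variance by at least ${\cal E}(f_N)/4\ge({\rm Var}_\pi f_N-\beta K^2)/4\rho$. The total variation distance $d_N$ from $\pi$ therefore satisfies
\begin{equation}
4d_N^2\le{\rm Var}_\pi f_N\le\beta K^2+Ke^{-N/4\rho}.
\label{decay}
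\end{equation}

For the polaron, we set $\hbar$, the electron mass and the phonon frequency to unity. Let $H({\bf k})$ be the Hamiltonian at total momentum ${\bf k}$, $E(k)$ the bottom of its spectrum, $E_0=E(0)$, and $G(k,\tau)=\langle0|e^{-\tau H({\bf k})}|0\rangle$, where $|0\rangle$ is the phonon vacuum. A diagram $D$ consists of a length $\tau$ and $n$ phonon lines $x_i=(s_i,t_i,{\bf q}_i)$ with $0<s_i<t_i<\tau$. A line is {\it open} at time $t$ if $s_i\le t<t_i$. Let $\nu(t)$ be the number of open lines, and let ${\bf p}(t)$, the electron momentum, be ${\bf k}$ minus the sum of their momenta. The weight of the diagram is
\begin{equation}
F(D)=\prod_iv(q_i)\,\exp\left\{-\int_0^\tau\left[\frac{p^2}{2}+\nu-\mu\right]dt\right\},
\label{F}
\end{equation}
where $v(q)=\alpha/(2\sqrt2\,\pi^2q^2)$ and $\mu$ is the chemical potential. Integrating with $\sum_n(n!)^{-1}\prod_ids_i\,dt_i\,d^3q_i$ gives $e^{\mu\tau}G(k,\tau)$. More generally, after a change of phase of the phonon operators, the diagrams are the non-negative terms of the kernel of $e^{-\tau H({\bf k})}$. The momentum cutoff is removed from this expansion by monotone convergence and the resolvent convergence of the cutoff Hamiltonians \cite{LMM} (see also Ref.~\cite{DS}).

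We use the following known facts. The energy $E_0(\alpha)$ is finite for every $\alpha$ \cite{LY}. One has $E_0\le E(k)\le E_0+1$. Wherever the gap
\begin{equation}
\Delta=E_0+1-E(k)
\end{equation}
is positive, $E(k)$ is strictly increasing and is a simple isolated eigenvalue with vacuum weight $Z_k>0$ \cite{Spohn,Polzer}. Finally, $\Delta=0$ exactly for $k\ge k_c$, where $\sqrt2<k_c<\infty$ \cite{Polzer,Schmidt}.

Fix $\alpha>0$, $k_{\max}$ and $\mu_0$, and consider all $k\le k_{\max}$ and $\mu_0\le\mu<E(k)$. The letters $C$ and $c$ denote positive constants that depend only on the fixed parameters and may change from line to line. Put
\begin{equation}
\lambda=E(k)-\mu,\quad L=1+1/\lambda,\quad\kappa=k^2/2-\mu .
\end{equation}
Then $\lambda\le\kappa\le C$, and $L$ is the time scale probed by the simulation. The distribution to be sampled is $\pi=F/{\cal N}$, with $\tau$ variable. The bare electron line has total weight $1/\kappa$, and $G\le e^{-E(k)\tau}$, so $1/\kappa\le{\cal N}\le L$.

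The process has four updates, each called with probability $1/4$. The first three are those of Ref.~\cite{PS}.

{\it Addition.} Choose one of the $2n+1$ electron propagators, of length $\tau_0$, and a time $s$ on it uniformly. Draw $t-s$ from the unit exponential distribution, and ${\bf q}$ from $w(q)=[4\pi\sqrt2\,q^2(1+q/\sqrt2)^2]^{-1}$. The proposal density of $x=(s,t,{\bf q})$ is
\begin{equation}
W(x)=\frac{e^{-(t-s)}\,w(q)}{(2n+1)\,\tau_0}.
\label{W}
\end{equation}
Reject if $t>\tau$. Otherwise accept with probability $\min(1,R)$, where $R=F(D+x)/[(n+1)F(D)W(x)]$.

{\it Removal.} Choose a line uniformly and delete it with probability $\min(1,1/R)$, where $R$ refers to the inverse addition.

{\it End shift.} Redraw $\tau$ from its exact conditional distribution given the lines.

{\it Vertex shift.} Choose a line uniformly and propose a new right end $t'$, uniform in $(t-1,t+1)$. Reject unless $s<t'<\tau$. Otherwise accept with probability $\min(1,F'/F)$, where $F'$ is the new weight. The vertex may pass other vertices, so this update combines the shifts and swaps used in later implementations \cite{MPSS,GP}.

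The run starts from the bare line, with $\tau$ exponentially distributed at rate $\kappa$. Hence $K=\kappa{\cal N}\le CL$. The end shift is an orthogonal projection $\Pi$ on $L^2(\pi)$, which ensures $1+{\cal P}\ge1/4$. Our results are as follows.

(A) {\it For $0<\epsilon<1$, one has $d_N\le\epsilon$ whenever}
\begin{equation}
N\ge C\,(L^3/\epsilon)^{80}.
\label{A}
\end{equation}

(B) {\it Fix also $k_1>\sqrt2$. Let $k\ge k_1$ and $\Delta\le\lambda$; this includes $k\ge k_c$. Consider any process in detailed balance with $\pi$ in which the longest phonon line can be lengthened only by adding a single line to an otherwise unchanged diagram. Whatever the proposal distribution, a run started from the bare line has}
\begin{equation}
d_N\ge cL^{-5/2}-CNL^4e^{-cL}.
\label{B}
\end{equation}

(C) {\it With the four updates above, $E(k)$ can be found to accuracy $\epsilon$, with probability at least $9/10$, in a number of steps polynomial in $1/\epsilon$, uniformly in $k\le k_{\max}$.}

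In particular, the first three updates alone need exponentially many steps in $L$ to reach an accuracy of order $L^{-5/2}$ at the ending point.

The proofs rest on partial summations of the series, a diagrammatic form of the standard pull-through formula. Mark some lines and hold them fixed. Their vertices divide $[0,\tau]$ into intervals of lengths $u_j$. On the $j$th interval, $\nu_j$ marked lines are open, with total momentum ${\bf Q}_j$. The sum over all unmarked lines is
\begin{equation}
\prod_iv(q_i)\;\langle0|\prod_je^{-u_j[H({\bf k}-{\bf Q}_j)+\nu_j-\mu]}\,|0\rangle .
\label{marked}
\end{equation}
Since $H\ge E_0$ at every momentum, the $j$th operator has norm at most $e^{-\gamma(\nu_j)u_j}$, where
\begin{equation}
\gamma(0)=\lambda,\qquad\gamma(\nu)=\nu-1+\Delta+\lambda\quad(\nu\ge1).
\label{rates}
\end{equation}
Thus a single marked line may be as long as $L$, but each further line open at the same time costs a unit decay rate. This stays true when $\Delta=0$, which is why our bounds are uniform in $k$.

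Consider first the sum over all continuations of a diagram beyond a time $\sigma$. Mark the lines that start no later than $\sigma$, and suppose $r$ of them are open at $\sigma$. Let $F_\sigma$ be the product of the factors $v$ of the marked lines and the exponential in Eq.~(\ref{F}), with the integral stopped at $\sigma$. By Eq.~(\ref{rates}), the sum over lines starting after $\sigma$ is at most $F_\sigma e^{-\lambda(\tau-\sigma)}\prod'e^{-(t_i-\sigma)}$. The product runs over the open lines except the one that ends last. Now integrate over $\tau>\sigma$ and over the right ends of any subset of the open lines. There are at most $r$ choices of the last line, so the result is at most
\begin{equation}
\max(r,1)\,L^2F_\sigma .
\label{future}
\end{equation}

We also need to control large momenta. Write $\bar q=1+|{\bf q}|$, and let $\bar p=1+|{\bf p}|$, where ${\bf p}$ is the electron momentum operator. At any total momentum ${\bf P}$, the operator $H({\bf P})-p^2/4$ describes a polaron of bare mass 2. By scaling it is bounded below by $E_0(\sqrt2\alpha)$. Hence $\bar p^{\,2}\le C[H({\bf P})-E(P)+1]$, uniformly in ${\bf P}$. Operator monotonicity of fractional powers and the spectral theorem give, for $a,a'\in\{0,2/3\}$,
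\begin{equation}
\left\|\bar p^{\,a}e^{-u[H({\bf P})-E(P)]}\bar p^{\,a'}\right\|\le C\left(1+u^{-(a+a')/2}\right).
\label{smooth}
\end{equation}
If ${\bf p}_\pm$ are the electron momenta on the two sides of a vertex of a line with momentum ${\bf q}$, then
\begin{equation}
1\le\left(\bar p_-^{\,2/3}+\bar p_+^{\,2/3}\right)/\bar q^{\,2/3}.
\label{vertex}
\end{equation}
All weights are positive, so this inequality may be inserted at each marked vertex. The idea of trading phonon momentum for electron momentum is due to Lieb and Yamazaki \cite{LY}.

Call a nonempty set of lines a {\it clique} if they are all open at some common time. Define
\begin{equation}
S(D)=\sum_{\rm cliques}\Big(m!\prod_{i=1}^m\bar q_i\Big)^{1/4},
\end{equation}
where $m$ is the size of the clique. We claim that
\begin{equation}
\int F(D)\,S(D)\,dD\le CL^4 .
\label{S}
\end{equation}
To see this, mark a clique of $m$ lines. All its emissions precede all its absorptions, so $\nu_j=0,1,\ldots,m,\ldots,1,0$, and there are $m!$ ways to pair the vertices. Insert Eq.~(\ref{vertex}) at the $2m$ vertices. This gives the factor $\prod_i\bar q_i^{\,-4/3}$ and $4^m$ terms. In each term, Eq.~(\ref{smooth}) bounds the $j$th operator by $C(1+u_j^{-e_j})e^{-\gamma(\nu_j)u_j}$, with $0\le e_j\le2/3$ and $\sum_je_j=2m/3$.

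The integral over $u_j$ is at most $CL$ on each of the at most four intervals with $\nu_j\le1$, and at most $C\nu_j^{e_j-1}$ on the others. Over the inner intervals, $\prod\nu_j=m!\,(m-1)!$ and $\prod\nu_j^{e_j}\le m^{2m/3}$. Each momentum integral is $\int v(q)\,\bar q^{\,1/4-4/3}d^3q$, which is finite. Cliques of size $m$ therefore contribute at most
\begin{equation}
L^4C^m\,m^{2m/3}(m!)^{-3/4}\le L^4(eC)^m(m!)^{-1/12}.
\end{equation}
The sum over $m$ converges, which proves Eq.~(\ref{S}).

We now prove (A). For a parameter $B\ge2$, call a diagram {\it good} if $\tau\le B$ and $S\le B$. The mean of $\tau$ is at most $\kappa L^2$. By Eq.~(\ref{S}) and Markov's inequality, the other diagrams have probability
\begin{equation}
\beta\le CL^4/B .
\label{beta}
\end{equation}
A good diagram has at most $B$ lines, since each line is a clique. Its cliques obey $m!\prod\bar q_i\le B^4$. Their size is thus at most $M$, the largest integer with $M!\le B^4$, and $M\ge3$. Set
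\begin{equation}
\ell_q=1/(M\bar q^{\,2}),\qquad h=1/(MB^8),
\end{equation}
so that $h\le\ell_q\le1/3$ for each line of a good diagram. For each of its cliques, $M^m\le e^Mm!$ gives
\begin{equation}
\prod_i\ell_{q_i}^{-1}\le e^MB^8 .
\label{jac}
\end{equation}
Note also that any fixed power of $M$, times any fixed exponential of $M$, is at most $C(M!)^{1/4}\le CB$.

We connect each good diagram $D$ to the bare line by a random sequence of allowed updates, and show that these sequences do not overload any transition. This is the method of canonical paths \cite{paths}. Retracting a configuration from its end is familiar from the sampling of self-avoiding walks \cite{RS}. Here the open phonon lines have to be dragged along with the end, their momenta unchanged, so that the earlier part of the diagram keeps its weight.

Divide the time axis into cells $[b,b+h)$, with $b=0,h,2h,\ldots$. Visit them from right to left, beginning with the cell that contains $\tau$. In each cell do the following.

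(i) Redraw the length of the diagram uniformly in $(b+1,b+2)$.

(ii) Remove the lines that start in the cell, the latest first.

(iii) Take the remaining lines that are open at $b$, in order of their starting times, and redraw each right end uniformly in $(b,b+\ell_q)$.

During the visit, a line of momentum $q$ always ends before $b+h+\ell_q<b+1$, so step (i) is legitimate. The final diagram $D_*$ is a bare line with length uniform in $(1,2)$, independent of $D$. Label each move by its cell and its position within the visit. The number of labels is
\begin{equation}
J\le(B/h+1)(1+B+M)\le CM^2B^{10}.
\label{J}
\end{equation}

Let $X$ be a diagram produced during the visit to a cell. Let $\sigma$ be the larger of $b$ and the latest starting time in $X$. By construction:

(a) $X$ coincides with $D$ on $[0,\sigma]$. The length of $D$ exceeds $\sigma$, and the lines of $D$ absent from $X$ are exactly those that start after $\sigma$.

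(b) The lines of $X$ open at $\sigma$, if any, form a clique of $D$. Each ends before $\sigma+2\ell_q$, and all redrawn ends belong to these lines.

(c) The length of $X$ is less than $\sigma+2$.

After time $\sigma$ we have $p^2/2\le k^2+M\sum q_i^2$, where the sum is over the lines still open. By (b) and (c), the integral in Eq.~(\ref{F}) from $\sigma$ to the end of $X$ is at most $2k^2+2M+2+2|\mu|$. Therefore
\begin{equation}
F(X)\ge c\,e^{-2M}F_\sigma .
\label{lower}
\end{equation}

Next draw $D$ from $\pi$, keep it only if it is good, and fix a label. The time $\sigma$ is then a function of $X$. The density of $X$ is obtained by summing over what has been forgotten about $D$: its length, its lines starting after $\sigma$, and the original positions of the redrawn ends. There are at most $2^M$ possible sets of redrawn ends. For each set, Eq.~(\ref{future}) bounds the sum by $ML^2F_\sigma/{\cal N}$. By Eq.~(\ref{jac}), the new ends and the new length have joint conditional density at most $e^MB^8$. So the density of $X$ is at most
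\begin{equation}
\Gamma F_\sigma/{\cal N},\qquad\Gamma=(2e)^MML^2B^8 .
\label{upper}
\end{equation}

We compare each kind of move $X\to X'$ with the corresponding equilibrium flux $\pi(dX){\cal P}(X,dX')$. Below, $n\le B$ is the number of lines of $X$.

In a move (iii), the displacement is less than 1, so the vertex shift can make it. The flux density is $\min[F(X),F(X')]/(8n{\cal N})$. Both diagrams have $\sigma=b$ and the same $F_\sigma$, and the new end is drawn with density at most $1/h$. By Eqs.~(\ref{lower}) and (\ref{upper}), the density of the move exceeds the flux density by a factor of at most $C\Gamma e^{2M}MB^9$.

In a move (ii), $X'=X-x$, where $x$ starts at $\sigma$. The flux density is
\begin{equation}
\frac1{4{\cal N}}\min\left[\frac{F(X)}{n},\,F(X')W(x)\right].
\end{equation}
The estimate leading to Eq.~(\ref{lower}) also gives $F(X')\ge ce^{-2M}F_\sigma/v(q)$. In Eq.~(\ref{W}) we have $t-s<1$, $\tau_0\le B+2$ and $w(q)/v(q)\ge c/\bar q^{\,2}\ge c/B^8$. The factor is now at most $C\Gamma e^{2M}B^{10}$.

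In a move (i), the lines do not change, so $\Pi f(X)=\Pi f(X')$. Hence $[f(X)-f(X')]^2$ is at most twice the sum of the values of $(f-\Pi f)^2$ at $X$ and $X'$. Each of these diagrams is either $D$ itself or obeys Eqs.~(\ref{lower}) and (\ref{upper}). Its density is therefore at most $C\Gamma e^{2M}\pi$. Moreover, the $\pi$-average of $(f-\Pi f)^2$ is at most $4{\cal E}(f)$.

For every label, then, the mean square increment of $f$ is at most $C\Gamma Me^{2M}B^{10}{\cal E}(f)$. By the Cauchy--Schwarz inequality, the average of $[f(D)-f(D_*)]^2$ over good $D$ is at most $J^2$ times this, and so at most $CL^2B^{39}{\cal E}(f)$. Since $D_*$ is independent of $D$, the average of $[f(D)-f(D_*)]^2$ over all $D$ is at least ${\rm Var}_\pi f$. We have proved Eq.~(\ref{wpi}) with $\rho=CL^2B^{39}$ and with $\beta$ as in Eq.~(\ref{beta}). Equation (\ref{decay}) becomes
\begin{equation}
d_N^2\le\frac{CL^6}{B}+CL\exp\left(-\frac{cN}{L^2B^{39}}\right).
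\end{equation}
Taking $B=CL^6/\epsilon^2$ proves (A). Adding further updates in detailed balance, with fixed probabilities, changes only the constants in this argument.

We turn to (B). We first show that long lines carry appreciable weight. The weight (\ref{F}) at momentum ${\bf P}$ equals that at zero momentum times $\exp(-P^2\tau/2-{\bf P}\cdot\int{\bf p}\,dt)$. Averaging over the inversion of all phonon momenta gives
\begin{equation}
G(P,\tau)\ge e^{-P^2\tau/2}G(0,\tau)\ge Z_0\,e^{-(E_0+P^2/2)\tau}.
\end{equation}
For $\tau\ge3$, consider the diagrams whose first and last vertices belong to one line, with $s<1$, $t>\tau-1$ and $|{\bf q}-{\bf k}|\le\tau^{-1/2}$. The part enclosed by this line sums to $G(|{\bf k}-{\bf q}|,t-s)$. At fixed $\tau$, their weight is therefore at least
\begin{equation}
c\,\tau^{-3/2}e^{-(\Delta+\lambda)\tau}.
\label{long}
\end{equation}
Let $A$ be the set of diagrams with a line longer than $L$. Integrating Eq.~(\ref{long}) over $L+2<\tau<L+3$, and using $\Delta\le\lambda$ and ${\cal N}\le L$, we get $\pi(A)\ge cL^{-5/2}$.

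It remains to bound the equilibrium flux $\Phi$ into $A$. It consists of transitions $D\to D+x$ in which $x$ is longer than $L$. Such a line covers one of the intervals $I_j=[jL/2,(j+1)L/2]$. Put ${\bf e}={\bf k}/k$, fix $V$ with $\sqrt2<V<k_1$, and let $\eta=(k_1-V)/2$. Call $I_j\subset[0,\tau]$ {\it fast} in $D$ if the time average of ${\bf e}\cdot{\bf p}$ over $I_j$ is at least $V$. There are three cases.

First, suppose $D$ has a fast interval. The flux out of such diagrams is at most their probability. If $I_j$ is fast, we may multiply $F$ by $\exp[V\int_{I_j}({\bf e}\cdot{\bf p}-V)dt]\ge1$. On $I_j$ this replaces $H({\bf k})-\mu$ by
\begin{equation}
H({\bf k}-V{\bf e})+V^2/2-\mu\ge V^2/2-1>0 .
\end{equation}
Elsewhere the decay rate is at least $\lambda$. The weight is thus at most $Le^{-\lambda jL/2}e^{-cL}$. Since $\lambda L\ge1$, the sum over $j$ is at most $CLe^{-cL}$.

In the other two cases $D$ has no fast interval. By detailed balance the flux density is at most $F(D+x)/{\cal N}$, which we estimate from Eq.~(\ref{marked}) with $x$ marked.

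Second, suppose $|{\bf q}-{\bf k}|\le\eta$, so that ${\bf e}\cdot{\bf q}\ge V+\eta$. On an interval $I_j$ covered by $x$, the average of ${\bf e}\cdot{\bf p}$ in $D+x$ is then below $-\eta$. Multiply $F$ by $\exp[-\eta\int_{I_j}({\bf e}\cdot{\bf p}+\eta)dt]\ge1$. The generator on $I_j$ becomes
\begin{equation}
H({\bf k}-{\bf q}+\eta{\bf e})+1+\eta^2/2-\mu\ge\eta^2/2 .
\end{equation}
Integration over $s$, $t$, $\tau$ and ${\bf q}$ gives at most $CjL^3e^{-\lambda jL/2}e^{-cL}$. The sum over $j$ is at most $CL^3e^{-cL}$.

Third, suppose $|{\bf q}-{\bf k}|>\eta$. While $x$ is open, the decay rate is $E(|{\bf k}-{\bf q}|)+1-\mu\ge E(\eta)-E_0>0$. Equations (\ref{smooth}) and (\ref{vertex}) supply the factor $\bar q^{\,-4/3}$, which makes the momentum integral converge. The weight is at most $CL^2e^{-cL}$.

Since ${\cal N}\ge c$, we conclude that $\Phi\le CL^3e^{-cL}$. The run starts outside $A$, and its density relative to $\pi$ never exceeds $K\le CL$. It therefore enters $A$ within $N$ steps with probability at most $CLN\Phi$. Comparison with $\pi(A)$ proves (B).

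To extract the dispersion curve, we must know that the edge of the spectrum is visible in $G$ even where $Z_k$ vanishes. We show that $g(\tau)=e^{E(k)\tau}G(k,\tau)$ satisfies
\begin{equation}
c\,(1+\tau)^{-38}\le g(\tau)\le1 ,
\label{g}
\end{equation}
uniformly in $k$. The function $g$ decreases from 1 to $Z_k$. It is the sum of the diagrams of length $\tau$ at $\mu=E(k)$, and we use this value of $\mu$ in proving Eq.~(\ref{g}). For $\tau<3$ the bare line gives the lower bound. For $\tau\ge3$ and $\Delta\tau\le1$, Eq.~(\ref{long}) gives it. For $\Delta\tau>1$ it suffices to prove
\begin{equation}
Z_k\ge c\,\Delta^{38}.
\label{Z}
\end{equation}

Cut the diagrams of length $2\sigma$ in the middle. Let $\Psi_\sigma({\bf q}_1,\ldots,{\bf q}_r)$ be the sum over one half, given the lines open at the cut and omitting their factors $v$. By time reversal,
\begin{equation}
g(2\sigma)=\sum_r\frac1{r!}\int\Psi_\sigma^2\prod_iv(q_i)\,d^3q_i .
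\label{cut}
\end{equation}
For $r=0$, $\Psi_\sigma=g(\sigma)$. For $r\ge1$ we argue as for Eq.~(\ref{future}), but keep the norm of the last operator acting on $|0\rangle$. This gives $\Psi_\sigma\le r\int_0^\sigma e^{-\Delta u}g(2\sigma-2u)^{1/2}du$. For large $\sigma$, uniformly in $r$ and the momenta,
\begin{equation}
\Psi_\sigma\le2\max(r,1)\sqrt{Z_k}/\Delta .
\label{Psi}
\end{equation}

Now repeat the proof of Eq.~(\ref{S}) at fixed length $2\sigma$, for the cliques open at $\sigma$. There are two changes. The two outer intervals are not integrated over. Each contributes at most $C\|[H-E(k)+1]^{1/2}e^{-u[H-E(k)]}|0\rangle\|$, where $H=H({\bf k})$, and this is bounded and tends to $C\sqrt{Z_k}$ as $u\to\infty$. The middle interval acquires an extra factor equal to its length, from the position of the cut. The intervals with $\nu_j=1$ then contribute $C\Delta^{-2}$ in all, and the rest of the estimate is unchanged. By dominated convergence, the upper limit of the sum as $\sigma\to\infty$ is at most $CZ_k\Delta^{-2}$. Take $B=C\Delta^{-2}$ with $C$ large enough. By Markov's inequality, the terms of Eq.~(\ref{cut}) with $r!\prod\bar q_i\le B^4$ contribute at least $Z_k/2$ for large $\sigma$.

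For each such term, keep the left half, end every open line within $\ell_q$ after $\sigma$, and end the diagram at $\sigma+1$. By Eqs.~(\ref{jac}) and (\ref{lower}), this completion has weight at least $ce^{-3M}B^{-8}$. Using Eq.~(\ref{Psi}) with $r\le M$ to bound $\Psi_\sigma$ below by a multiple of $\Psi_\sigma^2$, we find
\begin{equation}
g(\sigma+1)\ge ce^{-3M}B^{-8}\,\frac{\Delta}{2M\sqrt{Z_k}}\,\frac{Z_k}2\ge c\,\Delta^{19}\sqrt{Z_k}.
\end{equation}
Letting $\sigma\to\infty$ proves Eq.~(\ref{Z}), and hence Eq.~(\ref{g}).

Statement (C) follows by tuning the chemical potential. Suppose we know that $\delta\le\lambda\le4\delta$. Initially this holds with $\mu=-2\delta$ for any fixed $\delta\ge|E_0|+1$, and we take $\mu_0$ to be $-5$ times this initial $\delta$. Set $T=\delta^{-1}[C_1+100\ln(2+1/\delta)]$, and consider the normalized histogram bin
\begin{equation}
Y=\frac{\pi(T<\tau<T+1)}{\kappa\,\pi(n=0)}=\int_T^{T+1}e^{-\lambda\tau}g(\tau)\,d\tau .
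\end{equation}
By Eq.~(\ref{g}), $c(2+T)^{-38}e^{-\lambda T}\le Y\le e^{-\lambda T}$. For a large enough constant $C_1$, any estimate $Y'$ within a factor of 2 of $Y$ gives $\lambda'=-T^{-1}\ln Y'$ with $|\lambda'-\lambda|\le\delta/2$.

The two probabilities in $Y$ are at least $Y/L$ and $1/(\kappa L)$. Since $\lambda T\le4C_1+400\ln(2+1/\delta)$, both are bounded below by an inverse polynomial in $1/\delta$. By (A) and Chebyshev's inequality, polynomially many independent runs of polynomial length give $Y'$. Replacing $\mu$ by $\mu+\lambda'-\delta$ restores the hypothesis with $\delta/2$ in place of $\delta$. After $O(\ln1/\epsilon)$ rounds, $\mu$ is within $\epsilon$ of $E(k)$. Making the failure probability of each round small compared with the inverse number of rounds proves (C). An update costs $O(n+1)$ operations on real numbers, and $n\le N$, so the total work is polynomial as well.

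In summary, the sampling of Fr\"ohlich polaron diagrams converges in polynomial time at every fixed coupling, on both sides of the ending point, provided the vertices are allowed to move. It then gives the dispersion curve with a guaranteed error. The exponent in Eq.~(\ref{A}) has not been optimized and is not an estimate of practical cost. We also make no claim that the constant $C$ is polynomial in $\alpha$.

Reference \cite{PS} stressed that the efficiency of the method hinges on avoiding the sign problem. Statement (B) shows that positivity alone is not sufficient. The series is positive term by term, yet near $k_c$ the diagrams in which one long phonon line carries the momentum cannot be reached in polynomial time by insertions. Such lines have to be grown gradually, which the vertex shift does.

\end{document}
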